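\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^n_+}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\SG}{\mathit{SG}}
\newcommand{\LG}{\mathit{LG}}
\newcommand{\RG}{\mathcal{R}G}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\WF}{\mathrm{WF}'}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}

\title[Plane waves and order-preserving isomorphisms]{Plane Waves, Division and Order-Preserving Isomorphisms of the $SG$-Algebra}
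\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A theorem of Contini states that every automorphism of the algebra of classical $SG$-pseudo-differential operators which respects both orders is conjugation by an invertible classical Fourier integral operator of $SG$-type.

We give a short proof which uses only the pseudo-differential calculus. We apply the operator implementing the automorphism to slightly distorted plane waves. By a division argument, the result satisfies a first-order system $du=i\alpha u$ near each point at infinity. A primitive of $\alpha$ then supplies the phase and the amplitude together.

\tableofcontents

\section{Introduction}

This paper deals with the automorphisms of the algebra of classical $SG$-pseudo-differential operators on $\R^n$.

By Egorov's theorem, conjugation with an invertible Fourier integral operator (FIO) maps pseudo-differential operators to pseudo-differential operators of the same order. Duistermaat and Singer \cite{DS} proved the converse: under a topological assumption, every order-preserving isomorphism between algebras of classical operators arises in this way. Mathai and Melrose \cite{MM} removed the assumption for compact manifolds, and Christianson \cite{Ch} obtained a semi-classical version.

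The $SG$-calculus of Parenti \cite{Pa} and Cordes \cite{Cd} has a second order, which measures growth in the space variable. Its classical part $\LG$ is the scattering calculus of Melrose \cite{Me} on $\R^n$, and FIOs adapted to it were introduced by Coriasco \cite{Cr} and Andrews \cite{An}. Contini \cite[Section 4.3]{Co} showed that an automorphism $\imath$ of $\LG$ respecting both orders has the form $\imath(P)=A^{-1}PA$, with $A$ an invertible classical FIO of type $\Qc_{gen}$.

That proof, the only one we know of, follows \cite{DS}. It extracts a singular canonical transformation from $\imath$, parametrises its graph, and quantises it by a global elliptic FIO. The composition, parametrix and Egorov theorems for FIOs reduce the problem to an automorphism fixing principal symbols, which is removed order by order through a study of derivations. A commutator characterisation of $SG$-operators then compares the resulting FIO with the operator implementing $\imath$.

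We start instead from the implementing operator $A$ and compute its kernel. For $P\in\LG$, let $u_P(x,\theta)$ be the result of applying $AP$ to a plane wave of frequency $\theta$. The relation $PA=A\imath(P)$ shows that the space of all $u_P$ is stable under differentiation and under multiplication by symbols $a(x,\theta)$. After an explicit distortion of the plane waves, this module has, locally at infinity, a single generator $u$. The derivatives of $u$ are therefore multiples of $u$, and integration gives $u=e^{if}a$ with $f$ and $a$ classical. No parametrisation theorem, calculus of FIOs, study of derivations or commutator characterisation is needed. We also find that $A$ is a finite sum of operators in the smaller class $\Qc$.

Several ingredients are borrowed. Lemma \ref{l:eid} is Eidelheit's argument \cite{Ei}, and Lemma \ref{l:sym} is a form of the usual construction of the canonical transformation; both steps occur in \cite{DS,Co}. Reaching general position by a change of coordinates is standard \cite{Ho}, and Lemma \ref{l:U} is the Kuranishi trick. The separation of variables in Lemma \ref{l:mod} reflects Witt's description of classical symbols as a tensor product \cite{Wi}. The idea that the kernel of a quantised canonical transformation generates a simple holonomic system is due to Sato, Kawai and Kashiwara \cite{SKK}, who work in the analytic category. Ito and Nakamura \cite{IN} recognise ordinary FIOs from intertwining relations by a Beals-type criterion. Finally, logarithms arise in Lemma \ref{l:prim} much as they do in the treatment of derivations in \cite{MM}.

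Section \ref{s:calc} fixes the classes of operators, and Section \ref{s:geom} contains two elementary lemmas on functions near infinity. The core of the argument is Section \ref{s:ker}. The characterisation is Theorem \ref{t:main}, which is followed by two complements on the inverse and the order of $A$. Only definitions are taken from \cite{Co}.

\section{The $SG$-calculus}\label{s:calc}

\subsection{Symbols and operators}

Embed $\R^n$ in the closed half-sphere $\Sp$ by $x\mapsto(1,x)/\jb x$, and put $Z=\Sp\times\Sp$. The boundary $\partial Z$ is connected. It consists of the \emph{$e$-face} $\jb x^{-1}=0$ and the \emph{$\psi$-face} $\jb\xi^{-1}=0$. Write $\one=(1,1)$ and $\lambda^m=\jb x^{m_e}\jb\xi^{m_\psi}$ for $m=(m_e,m_\psi)\in\C^2$. The spaces of classical symbols in one and in two variables are
\[
S^k=\jb x^kC^\infty(\Sp),\qquad \SG^m=\lambda^mC^\infty(Z),
\]
with the Fr\'echet topologies coming from $C^\infty$. This agrees with the definition by asymptotic expansions \cite[Section 8.2]{ES}. For symbols of order $m$ we write $a\equiv b$ if the principal symbols agree, that is, if $a-b\in\SG^{m-\one}$. Equivalently, $\lambda^{-m}(a-b)$ vanishes on $\partial Z$. Variables used as subscripts denote derivatives, and $\asymp$ means that two quantities are bounded by constant multiples of each other.

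Let $\LG^m=\Op(\SG^m)$ and $\LG=\bigcup_{m\in\Z^2}\LG^m$, and let $\sigma(P)$ be the full left symbol of $P\in\LG^m$. The microsupport $\WF(P)$ is the smallest closed subset of $\partial Z$ such that $\lambda^{-m}\sigma(P)$ vanishes to infinite order on the rest of $\partial Z$. We use the following basic facts; see \cite{ES,Me} or the notes \cite{HJS}.
\begin{enumerate}
\item $\LG$ acts on $\Sch$ and $\Sch'$ and is closed under transposition. Composition is continuous $\LG^l\times\LG^m\to\LG^{l+m}$. The ideal $\RG=\bigcap\LG^m$ consists of the operators with kernel in $\Sch$, which are the continuous maps $\Sch'\to\Sch$.
\item $\sigma(PQ)\equiv\sigma(P)\sigma(Q)$ in order $l+m$, and $\sigma(i[P,Q])\equiv\{\sigma(P),\sigma(Q)\}$ in order $l+m-\one$. Also $\WF(PQ)\subset\WF(P)\cap\WF(Q)$.
\item A series with $k$-th term in $\SG^{m-k\one}$ has an asymptotic sum in $\SG^m$.
\item If $|\partial_y^\alpha\partial_z^\beta\partial_\eta^\delta c|\lesssim\jb y^{-|\alpha|}\jb z^{-|\beta|}\jb\eta^{k-|\delta|}$ for all $\alpha,\beta,\delta$, then the pseudo-differential operator with amplitude $c(y,z,\eta)$ has a left symbol asymptotic, in both orders, to $\sum\partial_\eta^\alpha D_z^\alpha c|_{z=y}/\alpha!$.
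\end{enumerate}

\subsection{Fourier integral operators}

We recall the classes of \cite{An} in the form used in \cite[Section 2.3]{Co}.

\begin{defin}\label{d:fio}
A \emph{phase component} is a real $f\in\SG^\one$ with $\jb{f_x}\asymp\jb\theta$, $\jb{f_\theta}\asymp\jb x$ and $|\det f_{x\theta}|\gtrsim1$. Consider an operator
\[
v\longmapsto\iint e^{i(f(x,\vartheta)-g(y,\vartheta))}a(x,y,\vartheta)v(y)\,dy\,d\vartheta,\qquad\vartheta=(\theta,\nu)\in\R^n\times\R^d,
\]
with $f,g$ real and smooth, and $a\in\jb x^{m_1}\jb y^{m_2}\jb\vartheta^{m_3}C^\infty(\Sp\times\Sp\times\mathbb S^{n+d}_+)$, $m_j\in\C$. It is a \emph{classical FIO of type $\Qc$} if $d=0$ and $f,g$ are phase components. It is a \emph{classical FIO of type $\Qc_{gen}$} if there is an open set $V\subset\R^d$, with $\nu\in V$ on $\supp a$, such that $f$, and likewise $g$, satisfies:
\begin{enumerate}
\item[(a)] on $\supp a$, it is a classical symbol of order $\one$ and $\jb{f_x}\asymp\jb\vartheta$;
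\item[(b)] on $\R^n\times\R^n\times V$ we have $\jb{f_\theta}\asymp\jb x$, $|f_{x\theta}|\lesssim1$ and $|\det f_{x\theta}|\gtrsim1$, and $|f_x|\to\infty$ as $|\theta|\to\infty$ with $x,\nu$ fixed.
\end{enumerate}
\end{defin}

The variables $\nu$ allow a sum to be written as a single integral.

\begin{lemma}\label{l:sum}
A finite sum of classical FIOs of type $\Qc$, with amplitudes $a_k(x,\theta)w_k(y)$, where $a_k\in\SG^{s_k}$ and $w_k\in S^0$, is a classical FIO of type $\Qc_{gen}$.
\end{lemma}

\begin{proof}
Let $f_k-g_k$ be the phases, and take $d=2$. Choose sets $V_k$ with disjoint closures, each the part of an open sector where $|\nu|>1$, and let $V=\bigcup V_k$. Fix $c_k$ with $c_k+[0,1]^2\subset V_k$, and put $\tau=\nu/\jb\theta-c_k$. Where $\tau\in[0,1]^2$ we have $\nu\in V_k$ and $\jb\vartheta\asymp\jb\theta$, so that $\tau$ and all classical symbols in $\theta$ are classical in $\vartheta$ there.

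Suppose first that the $s_k$ are equal. Let $\beta$ be smooth, supported in $[0,1]^2$ and of integral $1$. For $\nu\in V_k$ put $f=f_k$, $g=g_k$ and $a=a_kw_k\jb\theta^{-2}\beta(\tau)$. Extend $f,g$ smoothly and $a$ by zero. Conditions (a) and (b) hold, and integration in $\nu$ returns the given sum.

In general we shift the orders as well. Fix a real $h_0\in C_c^\infty(\R)$ equal to $e^{-1/r}$ for $0<r\le1$. Put $h=\varepsilon h_0$ and, for $\nu\in V_k$,
\[
f=f_k+\jb xh(\tau_1)+\jb\theta h(\tau_2).
\]
This changes $f_x$, $f_\theta/\jb x$ and $f_{x\theta}$ uniformly by $O(\varepsilon)$, so (a) and (b) persist for small $\varepsilon>0$. Let $\chi$ be a cut-off equal to $1$ near $0$ and supported in $(-h(1),h(1))$. For $\re z>0$, the function $\beta_z=e^{iRh}h^{z-1}h'\chi(h)$ on $(0,1)$, extended by zero, is smooth. The formula for the Fourier transform of $t_+^{z-1}$ gives
\[
F_z(\mu):=\int e^{i\mu h}\beta_z\,dr=\int_0^\infty e^{i(\mu+R)t}t^{z-1}\chi(t)\,dt=e^{i\pi z/2}\Gamma(z)(\mu+R)^{-z}
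\]
for $\mu\ge1$, up to a Schwartz function of $\mu+R$. Hence $1/F_z(\jb x)\in S^z$ if $R$ is large. Choose $m\in\R^2$ so large that $(z,z')=m-s_k$ has positive real parts for every $k$. In the $k$-th term, replace $\beta(\tau)$ by $\beta_z(\tau_1)\beta_{z'}(\tau_2)/\big(F_z(\jb x)F_{z'}(\jb\theta)\big)$. All terms now have the same order, and integration in $\nu$ again returns the given sum.
\end{proof}

Our \emph{distorted plane waves} are the functions $e^{ig(\cdot,\theta)}$, where
\begin{equation}\label{e:g}
g(y,\theta)=y\cdot\theta+t\jb y\ell(\theta),\qquad\ell\in\{1,\theta_1,\dots,\theta_n\},\quad0<t<\tfrac12.
\end{equation}
This is a phase component, and both $g_\theta\in S^1$ and $w=\det g_{y\theta}\in S^0$ depend on $y$ only. The equation $g_y(y,\theta)=\eta$ has the solution
\[
\Theta(y,\eta)=\eta-\frac{t\,\ell(\eta)}{w(y)}\frac y{\jb y},\qquad\text{with}\quad\ell(\Theta)=\frac{\ell(\eta)}w,\quad\jb\Theta\asymp\jb\eta.
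\]
Let $Uv(y)=(2\pi)^{-n}\int e^{ig(y,\theta)}\hat v(\theta)\,d\theta$. Explicitly, $Uv(y)$ is $e^{it\jb y}v(y)$ if $\ell=1$, and $v(y+t\jb y\nabla\ell)$ otherwise. Thus $U$ is an automorphism of $\Sch$ and of $\Sch'$, and
\begin{equation}\label{e:Uinv}
\widehat{U^{-1}v}(\theta)=\int e^{-ig(y,\theta)}w(y)v(y)\,dy.
\end{equation}

\begin{lemma}\label{l:U}
If $b\in S^k$, $k\in\Z$, then $Ub(D)U^{-1}\in\LG^{0,k}$ and $\sigma(Ub(D)U^{-1})\equiv b(\Theta)$.
\end{lemma}

\begin{proof}
The kernel is $(2\pi)^{-n}\int e^{i(g(y,\theta)-g(z,\theta))}b(\theta)w(z)\,d\theta$. Its phase equals $(y-z)\cdot\eta$ with $\eta=\theta+t\ell(\theta)(y+z)/(\jb y+\jb z)$. This affine substitution produces an amplitude $c(y,z,\eta)$ as in fact (4). Its derivatives at $z=y$ are classical, and $c(y,y,\eta)=b(\Theta)$.
\end{proof}

\section{Geometry at infinity}\label{s:geom}

\subsection{Flat forms and primitives}

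In this section the variables on $Z$ are $(x,\theta)$. A distribution on the interior of an open set $W\subset Z$ is \emph{flat on $W$} if its product with every $\zeta\in C_c^\infty(W)$ lies in $\Sch$. This means that it is smooth on $W$ and vanishes to infinite order at $W\cap\partial Z$. A differential form is flat if its coefficients are.

A \emph{box} at $q\in\partial Z$ is a coordinate neighbourhood $[0,\varepsilon)^c\times(-\varepsilon,\varepsilon)^{2n-c}$, $c\in\{1,2\}$, centred at $q$, whose first $c$ coordinates are those of the functions $\jb x^{-1},\jb\theta^{-1}$ which vanish at $q$.

\begin{lemma}\label{l:prim}
Let $W$ be a box.
\begin{enumerate}
\item A closed form of positive degree which is flat on $W$ has a flat primitive.
\item Let $k\in\{0,1\}$, and let $\Psi$ be real and smooth in the interior of $W$, with $\jb x\Psi_x,\jb\theta\Psi_\theta\in\lambda^{k\one}C^\infty(W)$. Then $\Psi-\log\lambda^s\in\lambda^{k\one}C^\infty(W)$ for some $s\in\R^2$.
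\end{enumerate}
\end{lemma}

\begin{proof}
(1) The radial homotopy in the Poincar\'e lemma preserves the faces of the box, and hence preserves flatness.

(2) The fields $\jb x\partial_{x_j}$ and $\jb\theta\partial_{\theta_j}$ generate the smooth vector fields tangent to the faces, so the hypothesis holds for all such fields. If $\rho$ is the first coordinate, Taylor's formula gives
\[
\rho\partial_\rho\Psi=\rho^{-1}h_{-1}+h_0+\rho h_1,
\]
where $h_{-1},h_0$ do not depend on $\rho$, and $h_{-1}=0$ if $k=0$. For any other coordinate $z$, the function $\partial_zh_0$ is the coefficient of $\rho^0$ in $\rho\partial_\rho(\partial_z\Psi)$, which is zero. So $h_0$ is constant. Subtract from $\Psi$ the function $h_0\log\rho$ and the element $-\rho^{-1}h_{-1}+\int_0^\rho h_1\,d\rho$ of $\lambda^{k\one}C^\infty(W)$. The remainder satisfies the hypothesis and does not depend on $\rho$. If $c=2$, repeat this with the second coordinate. What is left is a smooth function of the last $2n-c$ coordinates.
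\end{proof}

\subsection{Extension of phase functions}

For $\phi\in\SG^\one$ the matrix $\phi_{x\theta}$ is smooth on $Z$, so it has a value at each boundary point.

\begin{lemma}\label{l:ext}
Let $\phi\in\SG^\one$ be real, and suppose that $M=\phi_{x\theta}(q)$ is invertible at $q=(x_0,\theta_0)\in Z$. Then $\phi$ agrees near $q$ with a phase component.
\end{lemma}

\begin{proof}
Let $\kappa(z)=\chi(z/\delta)z$, where $0<\delta<1/2$ and $0\le\chi\le1$ is a cut-off supported in the unit ball and equal to $1$ near $0$. According as $x_0$ is finite, or lies at infinity in the direction $\omega$, put
\[
r(x)=x_0+\kappa(x-x_0)\qquad\text{or}\qquad r(x)=N\big(\omega+\kappa(x/N-\omega)\big),
\]
with $N=(\delta^{-2}+|x|^2)^{1/2}$. In both cases $r$ extends to a smooth map of $\Sp$ into itself, $\jb r\in S^1$, and $r$ is the identity near $x_0$. Its Euclidean derivative is bounded independently of $\delta$, and its range shrinks to $x_0$ as $\delta\to0$. Define $\tilde r$ in the same way from $\theta_0$, and set
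\[
f(x,\theta)=x\cdot M\theta+\phi_1(r(x),\tilde r(\theta)),\qquad\phi_1=\phi-x\cdot M\theta.
\]
Then $f\in\SG^\one$, $f=\phi$ near $q$, and $\sup|f_{x\theta}-M|\to0$ as $\delta\to0$. For small $\delta$ this gives $|\det f_{x\theta}|\gtrsim1$ and $|f_x(x,\theta)-f_x(x,0)|\asymp|\theta|$. Since $f_x(x,0)$ is bounded, $\jb{f_x}\asymp\jb\theta$. Likewise $\jb{f_\theta}\asymp\jb x$.
\end{proof}

\section{Order-preserving isomorphisms}

\subsection{The implementing operator and the canonical transformation}

\begin{defin}
An \emph{$SG$-order-preserving isomorphism} (SGOPI) is an algebra isomorphism $\imath\colon\LG\to\LG$ with $\imath(\LG^m)\subset\LG^m$ for all $m\in\Z^2$. Neither continuity nor compatibility with adjoints is assumed.
\end{defin}

Fix an SGOPI $\imath$.

\begin{lemma}\label{l:eid}
There is a topological automorphism $A$ of $\Sch$, extending to one of $\Sch'$, such that $\imath(P)=A^{-1}PA$ for all $P\in\LG$.
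\end{lemma}

\begin{proof}
For $u,v\in\Sch$ put $(u,v)=\int uv$ and $u\otimes v=(\cdot,v)u\in\RG$. Since $K(u\otimes v)K=Ku\otimes K^tv$, a non-zero $K\in\LG$ is of the form $u\otimes v$ exactly when $K\,\LG\,K\subset\C K$. Take $K=e\otimes e$ with $(e,e)=1$. Then $\imath(K)=e'\otimes e''$, and $(e',e'')=1$ because $K^2=K$.

Every non-zero vector generates $\Sch$ over $\LG$. The conditions $Pe=0$, $PK=0$ and $\imath(P)e'=0$ are equivalent, and so are $Q^te=0$, $KQ=0$ and $\imath(Q)^te''=0$. Therefore
\[
A(\imath(P)e')=Pe,\qquad A'(\imath(Q)^te'')=Q^te
\]
define linear bijections of $\Sch$, and $A\imath(P)=PA$. Applying $\imath$ to $KQPK=(Pe,Q^te)K$ gives $(Au,A'v)=(u,v)$ for all $u,v$. By the closed graph theorem, $A$, $A'$ and their inverses are continuous. The transpose of $(A')^{-1}$ extends $A$ to $\Sch'$.
\end{proof}

From now on, symbols of operators are written in the variables $(y,\eta)$.

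\begin{lemma}\label{l:sym}
There are real $X_j\in\SG^{1,0}$ and $\Xi_j\in\SG^{0,1}$, $1\le j\le n$, with $\jb X\asymp\jb y$ and
\[
\sigma(\imath(b(x)))\equiv b(X)\quad(b\in S^k,\ k\in\Z),\qquad\sigma(\imath(D_j))\equiv\Xi_j.
\]
The following matrix, which is smooth on $Z$, is symplectic on $\partial Z$:
\[
J=\begin{pmatrix}X_y&\mu X_\eta\\ \mu^{-1}\Xi_y&\Xi_\eta\end{pmatrix},\qquad\mu=\jb\eta/\jb y.
\]
\end{lemma}

\begin{proof}
Start with the complex symbols $X_j=\sigma(\imath(x_j))$ and $\Xi_j=\sigma(\imath(D_j))$. The statement about $J$ is obtained by taking principal symbols in the commutation relations of the $\imath(x_j)$ and $\imath(D_j)$.

The symbol $r=\sigma(\imath(\jb x))$ is elliptic, because $\imath(\jb x^{-1})\in\LG^{-1,0}$. For $p\in\partial Z$, the map $b\mapsto\sigma(\imath(b(x)))(p)$ is a character of $S^0=C^\infty(\Sp)$. It is evaluation at a point, since otherwise compactness would give an invertible sum $\sum|b_i|^2$ in its kernel. Testing on the functions $(1,x)/\jb x$ shows that this point of $\Sp$ is the value of $(1,X)/r$ at $p$. In particular, $r>0$ and $X$ is real at boundary points with $y$ finite. In the same way, $\Xi$ is real at boundary points with $\eta$ finite.

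The leading terms $X^e,\Xi^e$ as $y\to\infty$ are homogeneous in $y$ of degrees $1$ and $0$, and satisfy $\sum d\Xi_j^e\wedge dX^e_j=\sum d\eta_j\wedge dy_j$. Contraction with $y\cdot\partial_y$ gives
\[
\sum X_j^e\,d\Xi_j^e=\sum y_j\,d\eta_j.
\]
The $d\Xi^e_j$ are real and linearly independent, so $X^e$ is real. Thus $\im X\equiv0$, and by symmetry $\im\Xi\equiv0$. Replace $X$ and $\Xi$ by their real parts.

Since $(1,X)/r$ is a unit vector on $\partial Z$, we have $r^2\equiv\jb X^2$. Hence $\jb X/\jb y$ is smooth and positive on $Z$, and $r/\jb X=\pm1$ on the connected set $\partial Z$. The sign is positive where $y$ is finite, so $r\equiv\jb X$. This proves the formula for $b\in S^0$ and for $b=\jb x^{\pm1}$. The general case follows by taking products.
\end{proof}

\begin{lemma}\label{l:trans}
For every $p\in\partial Z$ one can choose $g$ in \eqref{e:g} so that the smooth map $\gamma=(X,\Theta)\colon Z\to Z$ is a local diffeomorphism at $p$.
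\end{lemma}

\begin{proof}
The functions $\jb X/\jb y$ and $\jb\Theta/\jb\eta$ are smooth and positive on $Z$. So $\gamma$ extends smoothly to $Z$ and multiplies the defining functions of the faces by positive factors. The density $\lambda^{-(n+1)\one}dy\,d\eta$ is smooth and positive on $Z$. By the inverse function theorem, it is therefore enough that the Euclidean Jacobian determinant of $\gamma$, which lies in $\SG^0$, be non-zero at $p$.

Passing through the coordinates $(y,\theta)$, we find that this determinant is $w^{-1}\det(X_y+X_\eta g_{yy})$. Its value at $p$ is
\[
w^{-1}\det(B+\tau C\Pi),\qquad\Pi=I-\frac{yy^T}{\jb y^2}\ge0,\qquad\tau=\frac{t\,\ell(\eta)}{w\jb\eta},
\]
where $(B\ \,C)$ is the first block row of $J$ and everything is evaluated at $p$.

We claim that $B+iC\Pi$ is injective. If it annihilates $v\in\C^n$, then $(v,i\Pi v)$ and its conjugate lie in the complexification of the real Lagrangian subspace $\ker(B\ \,C)$. Hence $\bar v\cdot\Pi v=0$, so $\Pi v=0$ and $Bv=0$. If $y$ is finite at $p$, then $\Pi$ is invertible. Otherwise $\ker\Pi$ is spanned by $\omega=(y/\jb y)(p)$, and Euler's identity gives $B\omega=(X/\jb y)(p)\ne0$. In both cases $v=0$.

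Thus $\det(B+\tau C\Pi)$ is a non-zero polynomial in $\tau$, and it has no small non-zero roots. Choose $\ell$ with $\ell(\eta)/\jb\eta\neq0$ at $p$, and then $t$ small.
\end{proof}

\subsection{The action on plane waves}\label{s:ker}

Fix $p\in\partial Z$, take $g$ and $\gamma$ from Lemma \ref{l:trans}, and put $q=\gamma(p)$. For $P\in\LG$, let $u_P\in\Sch'(\R^{2n})$ be the kernel of $APU\mathcal F^{-1}$, where $\mathcal F$ is the Fourier transform. In other words,
\[
u_P(\cdot,\theta)=(2\pi)^{-n}AP\,e^{ig(\cdot,\theta)}.
\]
Since $A$, $U$ and $\mathcal F$ are automorphisms of $\Sch$ and $\Sch'$, the map $P\mapsto u_P$ is injective, and $u_P\in\Sch$ exactly when $P\in\RG$. From $D_jA=A\imath(D_j)$ and $D_{\theta_j}e^{ig}=g_{\theta_j}e^{ig}$ we get
\begin{equation}\label{e:der}
D_{x_j}u_P=u_{\imath(D_j)P},\qquad D_{\theta_j}u_P=u_{Pg_{\theta_j}}.
\end{equation}

\begin{lemma}\label{l:mod}
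Let $a\in\SG^l$ and $P\in\LG^m$, with $l,m\in\Z^2$. Then $a\,u_P=u_{a\star P}$ for a unique $a\star P\in\LG^{l+m}$, and
\[
\sigma(a\star P)\equiv(a\circ\gamma)\,\sigma(P),\qquad\WF(a\star P)\subset\WF(P).
\]
\end{lemma}

\begin{proof}
For $a=b(x)c(\theta)$, take $a\star P=\imath(b(x))\,P\,Uc(D)U^{-1}$ and use Lemmas \ref{l:U} and \ref{l:sym}. The maps $b\mapsto A^{-1}b(x)A$ and $c\mapsto Uc(D)U^{-1}$ have closed graphs, so $a\star P\in\LG^{l+m}$ is a continuous bilinear function of $(b,c)\in S^{l_e}\times S^{l_\psi}$.

For general $a$, extend $\lambda^{-l}a$ from $Z\subset\R^{2n+2}$ to a smooth $2\pi$-periodic function. Its Fourier series gives
\[
a=\sum_{j,k\in\Z^{n+1}}a_{jk}\,b_j(x)c_k(\theta),
\]
where the numbers $a_{jk}$ decrease rapidly and each seminorm of $b_j\in S^{l_e}$ and $c_k\in S^{l_\psi}$ grows polynomially. The corresponding series of operators converges in $\LG^{l+m}$, and the asserted properties pass to the limit.
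\end{proof}

Let $\Omega$ be an open neighbourhood of $p$ which $\gamma$ maps diffeomorphically onto an open set, and let $\gamma^{-1}\colon\gamma(\Omega)\to\Omega$ be the inverse. Choose $\chi\in C_c^\infty(\gamma(\Omega))$ equal to $1$ near $q$. Choose $E\in\LG^0$ with $\sigma(E)\in C_c^\infty(\Omega)$ equal to $1$ on $\gamma^{-1}(\supp\chi)$. Put $u=u_E$. The next lemma says that we can divide by $u$.

\begin{lemma}[Division]\label{l:div}
Let $W\subset Z$ be an open set on which $\chi=1$, and let $P\in\LG^m$ satisfy $\WF(P)\subset\Omega$.
\begin{enumerate}
\item There is $a_P\in\SG^m$, with $a_P\equiv\chi\cdot(\sigma(P)\circ\gamma^{-1})$, such that $u_P-a_Pu$ is flat on $W$.
\item If $\zeta\in C_c^\infty(W)$ equals $1$ near $\gamma(\WF(P))$, then $u_P-\zeta a_Pu\in\Sch$.
\item For $b\in\lambda^lC^\infty(W)$, $l\in\Z^2$, the product $bu$ is flat on $W$ if and only if $b$ is.
\end{enumerate}
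\end{lemma}

\begin{proof}
(1) Starting from $P_0=P$, define
\[
a_k=\chi\cdot(\sigma(P_k)\circ\gamma^{-1}),\qquad P_{k+1}=\chi\star P_k-a_k\star E.
\]
All $P_k$ have microsupport in $\Omega$. If $P_k\in\LG^{m-k\one}$, then $a_k\in\SG^{m-k\one}$, and on $\Omega$ the principal symbol of $P_{k+1}$ in that order is $(\chi\circ\gamma)\sigma(P_k)(1-\sigma(E))=0$. By induction, $P_k\in\LG^{m-k\one}$ for all $k$. Let $a_P\sim\sum a_k$. For $\zeta\in C_c^\infty(W)$ we have $\zeta\chi=\zeta$, and hence
\[
\zeta(u_P-a_Pu)=\zeta u_{P_k}-\zeta\Big(a_P-\sum_{j<k}a_j\Big)u.
\]
So $\zeta\star(P-a_P\star E)\in\LG^{m-k\one}$ for every $k$, and the left side lies in $\Sch$.

(2) Choose $\zeta_1\in C^\infty(Z)$ vanishing on $\gamma(\WF(P))$ and equal to $1$ on $\supp(1-\zeta)$. Then $(1-\zeta)u_P=(1-\zeta)\zeta_1^ku_P$ for all $k$. By Lemma \ref{l:mod}, each factor $\zeta_1$ lowers the order of the corresponding operator by $\one$ without enlarging its microsupport. Thus $(1-\zeta)u_P\in\Sch$, and (1) gives the claim.

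(3) Let $\zeta\in C_c^\infty(W)$. If $\zeta b\in\Sch$, then $(\zeta b)\star E$ lies in every $\LG^l$, so $\zeta bu\in\Sch$. Conversely, suppose that $(\zeta b)\star E\in\RG$. Whenever $\zeta b\in\SG^l$, the principal symbol of this operator on $\Omega$ is $(\zeta b)\circ\gamma$, and so $\zeta b\in\SG^{l-\one}$. By induction $\zeta b\in\Sch$.
\end{proof}

\begin{prop}\label{p:loc}
There are an open neighbourhood $\Omega_p$ of $p$, a phase component $f$ and $s\in\C^2$ with the following property. If $P\in\LG^0$ and $\WF(P)\subset\Omega_p$, then $u_P=e^{if}a$ with $a\in\SG^s$, and so
\begin{equation}\label{e:loc}
APv(x)=\iint e^{i(f(x,\theta)-g(y,\theta))}a(x,\theta)w(y)v(y)\,dy\,d\theta.
\end{equation}
\end{prop}

\begin{proof}
Let $W$ be a box at $q$ on which $\chi=1$. By \eqref{e:der} and Lemma \ref{l:div}(1), there is a form $\alpha=\sum(\alpha_j\,dx_j+\beta_j\,d\theta_j)$, with $\alpha_j\in\SG^{0,1}$ and $\beta_j\in\SG^{1,0}$, such that
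\begin{equation}\label{e:sys}
du-i\alpha u\quad\text{is flat on }W.
\end{equation}
On $W$ its coefficients have the real principal symbols
\begin{equation}\label{e:alpha}
\alpha_j\equiv\Xi_j\circ\gamma^{-1},\qquad\beta_j\equiv g_{\theta_j}\circ\gamma^{-1}.
\end{equation}
Applying $d$ to \eqref{e:sys} and using $\alpha\wedge\alpha=0$, we see that $u\,d\alpha$ is flat. By Lemma \ref{l:div}(3), so is $d\alpha$. By Lemma \ref{l:prim}(1), we can make $\alpha$ closed on $W$ by subtracting a flat form. This preserves \eqref{e:sys}, again by Lemma \ref{l:div}(3).

Write $\alpha=d\Phi$ in the interior of $W$. Lemma \ref{l:prim}(2) applies to $\re\Phi$ with $k=1$. Because the symbols \eqref{e:alpha} are real, it applies to $\im\Phi$ with $k=0$. Hence
\[
e^{i\Phi}=e^{i\phi}\lambda^sb_0,\qquad\phi\in\lambda^\one C^\infty(W)\text{ real},\quad s\in\C^2,\quad0<b_0\in C^\infty(W).
\]
In particular, multiplication by $e^{\pm i\Phi}$ preserves flatness. So $d(e^{-i\Phi}u)$ is flat by \eqref{e:sys}, and Lemma \ref{l:prim}(1) shows that $e^{-i\Phi}u$ is a constant plus a flat function. The constant is not zero, by Lemma \ref{l:div}(3). Therefore
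\[
u=e^{i\phi}\lambda^sb\quad\text{on }W,\qquad b\in C^\infty(W),\quad b\ne0\text{ on }W\cap\partial Z.
\]

By \eqref{e:alpha}, the composition of $\gamma$ with $(x,\theta)\mapsto(x,\phi_x)$ has principal symbol $(X,\Xi)$ near $p$. Since $\det J(p)=1$, the chain rule gives $\det\phi_{x\theta}(q)\ne0$. Apply Lemma \ref{l:ext} to a cut-off of $\phi$. After shrinking $W$, we may assume that $\phi$ is the restriction of a phase component $f$.

Put $\Omega_p=\gamma^{-1}(W)\subset\Omega$. For $P$ as in the statement, Lemma \ref{l:div}(2) gives $u_P=e^{if}a$ with $a-\zeta a_P\lambda^sb\in e^{-if}\Sch=\Sch$. Thus $a\in\SG^s$. Formula \eqref{e:loc} follows from \eqref{e:Uinv}.
\end{proof}

\subsection{The characterisation}

\begin{theo}[Characterisation of SGOPIs]\label{t:main}
Let $n\ge1$ and let $\imath\colon\LG\to\LG$ be an SGOPI. There is an invertible classical FIO $A$ of type $\Qc_{gen}$ such that
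\[
\imath(P)=A^{-1}PA\qquad\text{for all }P\in\LG.
\]
Moreover, $A$ is a finite sum of classical FIOs of type $\Qc$.
\end{theo}

\begin{proof}
Take $A$ from Lemma \ref{l:eid}. Finitely many of the sets $\Omega_p$ cover $\partial Z$. A partition of unity on $Z$ gives $I=\sum P_k$, where each $P_k\in\LG^0$ has microsupport in one of these sets. By Proposition \ref{p:loc}, each term of $A=\sum AP_k$ is a classical FIO of type $\Qc$, of the form \eqref{e:loc}. Lemma \ref{l:sum} finishes the proof.
\end{proof}

We close with two complements, on which the theorem does not depend.

\begin{cor}
The inverse of an SGOPI is an SGOPI. Hence $A^{-1}$ is also a classical FIO of type $\Qc_{gen}$.
\end{cor}

\begin{proof}
For each $k\ge0$, the pairs $(P,A^{-1}PA)$ lying in $\LG^{k\one}\times\LG^0$ form a Fr\'echet space. The projections of these spaces cover $\LG^0$. By Baire's theorem and the open mapping theorem, one projection is onto. So the algebra $\imath^{-1}(\LG^0)$ lies in some $\LG^{k\one}$. It then lies in $\LG^0$, because the powers of an operator outside $\LG^0$ have unbounded order. For $Q\in\LG^m$, apply this to $Q\,\imath(\Op(\lambda^m)^{-1})$ to get $\imath^{-1}(Q)\in\LG^m$. The proof of the theorem now applies to $\imath^{-1}$ and $A^{-1}$.
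\end{proof}

When $n=1$ the faces are disconnected, and the summands of $A$ can have different orders. An example is multiplication by a smooth function without zeros which equals $1$ for $x<-1$ and $x^i$ for $x>1$. The second part of the proof of Lemma \ref{l:sum} absorbs this difference by means of the degenerate phases allowed in $\Qc_{gen}$. In higher dimensions that device can be avoided.

\begin{prop}
If $n\ge2$, the order $s$ in Proposition \ref{p:loc} can be chosen independently of $p$.
\end{prop}

\begin{proof}
Let $\bullet\in\{e,\psi\}$. If $\Omega_p$ misses the $\bullet$-face, then $s_\bullet$ can be chosen freely. The interior of this face is connected. So it suffices to prove $s_\bullet=\tilde s_\bullet$ when two neighbourhoods, with data $(g,\gamma,f,s)$ and $(\tilde g,\tilde\gamma,\tilde f,\tilde s)$, share a point $z$ of that interior.

Take $P\in\LG^0$ with $\sigma(P)(z)\ne0$ and microsupport close to $z$. By the proof of Proposition \ref{p:loc}, the amplitude $a$ is elliptic at $\gamma(z)$ and, modulo $\Sch$, supported near that point. The same holds for $\tilde a$ at $\tilde\gamma(z)$. Applying \eqref{e:loc} to $e^{i\tilde g(\cdot,\tilde\theta)}$ gives
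\[
(2\pi)^ne^{i\tilde f(x,\tilde\theta)}\tilde a(x,\tilde\theta)=\iint e^{i(f(x,\theta)-g(y,\theta)+\tilde g(y,\tilde\theta))}a(x,\theta)w(y)\,dy\,d\theta.
\]
Let $(x,\tilde\theta)$ tend to $\tilde\gamma(z)$ by multiplying $x$ (if $\bullet=e$) or $\tilde\theta$ (if $\bullet=\psi$) by $R\to\infty$. Rescale $y$, respectively $\theta$, by $R$. Integration by parts removes the region where $\jb y\asymp\jb x$ or $\jb\theta\asymp\jb{\tilde\theta}$ fails, leaving a compact domain in the rescaled variables.

Replace the symbols by their leading terms at the face. The critical points of the phase are given by $f_\theta=g_\theta$ and $g_y=\tilde g_y$. Put $\eta=g_y(y,\theta)$. By \eqref{e:alpha} and the invertibility of $g_{\theta y}$, the first equation cuts out $\{X(y,\eta)=x\}$ transversally. The second is, up to an invertible matrix factor, $\tilde\Theta(y,\eta)=\tilde\theta$. As $\tilde\gamma$ is a diffeomorphism near $z$, there is exactly one critical point, and it is non-degenerate.

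By stationary phase, the right side is $R^{s_\bullet}e^{iRc}(C+o(1))$ with $c\in\R$ and $C\ne0$. The left side has the same form with exponent $\tilde s_\bullet$. Hence $s_\bullet=\tilde s_\bullet$.
\end{proof}

\end{document}
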